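\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bb}{\mathbf b}
\newcommand{\R}{\mathbf R}
\newcommand{\uR}{\underline{\mathbf R}}
\newcommand{\Rps}{\mathbf R_{\mathrm{ps}}}
\newcommand{\uRps}{\underline{\mathbf R}_{\mathrm{ps}}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\rank}{rank}

\title{Ranks of pencils of quadrics without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buczy\'nski and Landsberg that the
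rank and border rank of a tensor in $\CC^2\ot S^2\CC^{\bb}$ agree with their
partially symmetric versions. We compute the rank directly, using neither the
classification of pencils nor the Grigoriev--Ja'Ja'--Teichert theorem. We also
shorten the proof of Buczy\'nski and Landsberg's upper bound for $X$-rank.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a tensor with symmetry is whether it has a shortest
decomposition whose terms share that symmetry. For symmetric tensors this is
Comon's conjecture, which is false in general; see \cite{Lov} for a small
counterexample and an account of Shitov's earlier constructions. For pencils of
quadrics, that is, tensors in $\CC^2\ot S^2\CC^{\bb}$, Buczy\'nski and Landsberg
\cite[Thm.~7.1]{BL} showed that the answer is positive, for both rank and
border rank, and that the largest rank is $\lfloor 3\bb/2\rfloor$.

In this paper we give a simpler proof of their result, see
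Theorem~\ref{thm:main}. The proof in \cite{BL} rests on Kronecker's normal form,
its symmetric counterpart \cite[Chap.~XII]{Gan}, and the
Grigoriev--Ja'Ja'--Teichert theorem on ranks of pencils. It then treats the
symmetric blocks by means of their cofactor matrices and a lemma on Hankel
matrices. We use none of these. Our lower bound is Sylvester's rank inequality
applied twice. Our upper bound is an induction that removes one square at a
time, with a single exceptional case that is decomposed directly.

\subsection{Definitions}
Let $B$ be a complex vector space of dimension $\bb$ and put $V=B^*$. We regard
an element of $S^2B$ both as a symmetric bilinear form on $V$ and as a linear
map $V\to B$. For $x,y\in B$ write $x^2=x\ot x$ and
\begin{equation}\label{eq:twosquares}
  x\cdot y=x\ot y+y\ot x=\tfrac12(x+y)^2-\tfrac12(x-y)^2 .
\end{equation}
Angle brackets denote linear span, and $\perp$ denotes the annihilator in the
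dual space.

Given a basis $s,t$ of $\CC^2$, write $p\in\CC^2\ot S^2B$ as a \emph{pencil}
$p=sM+tN$, where $M,N\in S^2B$ may be linearly dependent. Its \emph{members} are
the forms $p_\lambda=\sigma M+\tau N$ for $\lambda=[\sigma:\tau]\in\PP^1$, each
defined up to scale. The pencil is \emph{concise} if $\ker M\cap\ker N=0$, or
equivalently if $M(V)+N(V)=B$.

The \emph{rank} $\R(p)$ is the least number of tensors $a\ot x\ot y$ with sum
$p$. The \emph{partially symmetric rank} $\Rps(p)$ is the least number of
tensors $a\ot x^2$ with sum $p$. The \emph{border ranks} $\uR(p)$ and
$\uRps(p)$ are obtained by also allowing limits of such sums. Clearly
$\R\le\Rps$ and $\uR\le\uRps$.

The rank will be expressed through the following invariant.

\begin{definition}
For $\lambda\in\PP^1$ let
\[
  Z_\lambda(p)=\{v\in\ker p_\lambda \mid
     M(v,w)=N(v,w)=0\text{ for all }w\in\ker p_\lambda\},
\]
and let $m(p)=\max_{\lambda}\dim Z_\lambda(p)$.
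\end{definition}

The number $m(p)$ does not depend on the basis $s,t$. If the basis is chosen so
that $p_\lambda=M$, then $Z_\lambda(p)$ is the radical of the restriction of the
form $N$ to $\ker M$. Hence
\begin{equation}\label{eq:dimZ}
  \dim Z_\lambda(p)=\bb-\rank M-\rank\bigl(N|_{\ker M\times\ker M}\bigr).
\end{equation}

\subsection{Overview}
In \S\ref{sec:standard} we recall some standard facts, which already settle the
case of border rank. In \S\ref{sec:ranks} we state and prove the main theorem.
The last section, \S\ref{sec:Xrank}, is independent of the others and uses more
algebraic geometry. It gives a shorter proof of the other principal result of
\cite{BL}, an upper bound for $X$-rank.

\section{Standard facts on ranks and border ranks}\label{sec:standard}

Sylvester's inequality states that $\rank(PQ)\ge\rank P+\rank Q-k$ when the
matrix $P$ has $k$ columns and $Q$ has $k$ rows. We use it in the following
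form: if the scalars $c_1,\dots,c_k$ are nonzero, then
\begin{equation}\label{eq:sylvester}
  \rank\Bigl(\sum_{i=1}^k c_i\,x_i\ot y_i\Bigr)\ \ge\
  \dim\langle x_1,\dots,x_k\rangle+\dim\langle y_1,\dots,y_k\rangle-k .
\end{equation}

Next, if $v\in\ker(M+\tau N)$ and $v'\in\ker(M+\tau'N)$, then symmetry gives
$\tau N(v,v')=-M(v,v')=\tau'N(v,v')$. Therefore
\begin{equation}\label{eq:orth}
  M(v,v')=N(v,v')=0\qquad\text{if }\tau\ne\tau'.
\end{equation}

\begin{proposition}\label{prop:standard}
Let $p=sM+tN\in\CC^2\ot S^2B$.
\begin{enumerate}
\item\label{it:concise} Put $B'=M(V)+N(V)$. Then $p$ is a concise element of
$\CC^2\ot S^2B'$, and each of $\R(p)$, $\Rps(p)$, $\uR(p)$, $\uRps(p)$ is the
same whether computed with $B$ or with $B'$.
\item\label{it:border} If $p$ is concise, then $\uRps(p)=\uR(p)=\bb$.
\end{enumerate}
\end{proposition}

\begin{proof}
A symmetric map with image in $B'$ lies in $S^2B'$. A projection $B\to B'$,
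applied to both factors $B$, fixes $p$ and preserves both kinds of
decomposition, as well as limits. This proves \ref{it:concise}.

If $p$ is concise, the induced map $V\to\CC^2\ot B$ has rank $\bb$. For a sum of
$r$ rank one tensors, or a limit of such sums, this map has rank at most $r$. So
$\uR(p)\ge\bb$. On the other hand, the pencils for which $N$ is invertible and
$N^{-1}M$ has $\bb$ distinct eigenvalues form a nonempty Zariski open subset of
$\CC^2\ot S^2B$. By \eqref{eq:orth} each of them is diagonal in a basis of
eigenvectors, and so has $\Rps\le\bb$. Thus $\uRps(p)\le\bb$.
\end{proof}

\section{Ranks of points in $\CC^2\ot S^2\CC^{\bb}$}\label{sec:ranks}

\begin{theorem}[Buczy\'nski, Landsberg {\cite[Thm.~7.1]{BL}}]\label{thm:main}
Every $p\in\CC^2\ot S^2\CC^{\bb}$ satisfies $\Rps(p)=\R(p)$ and
$\uRps(p)=\uR(p)$. If $p$ is concise, then
\[
  \Rps(p)=\R(p)=\bb+m(p).
\]
On $\CC^2\ot S^2\CC^{\bb}$ the largest value of $\Rps$ is
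$\lfloor 3\bb/2\rfloor$, and the largest value of $\uRps$ is $\bb$.
\end{theorem}

\begin{remark}
In \cite[\S7]{BL} the rank is expressed through the blocks of the normal form.
In the notation used there, each block $L^{sym}_\epsilon$ adds one to
$\dim Z_\lambda(p)$ for all $\lambda$, and each Jordan type block of size at
least two adds one at its own eigenvalue. So the two formulas agree. We do not
use this comparison.
\end{remark}

\begin{remark}
The ranks of pencils without symmetry were found by Grigoriev, Ja'Ja' and
Teichert \cite{Gri,JaJa,Tei}, see also \cite[Chap.~19]{BCS}. The idea of making
a pencil diagonalizable by rank one perturbations appears in \cite{JaJa,SMS}.
Perturbation by a general square is used in \cite[Lemma~7.3]{BL}, for pencils
with an invertible member and one Jordan block for each eigenvalue. General
symmetric perturbations of pencils with an invertible member are described in
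\cite{Bat,DMM}. Lemma~\ref{lem:square} is a Bertini type version of this idea
that needs no invertible member and no blocks. The isotropic subspace in the
proof of Lemma~\ref{lem:corankone} is classical, going back to the work of
Kronecker and C.~Segre on pencils of singular quadrics; see the appendix of
\cite{CvdG} for Segre's results.
\end{remark}

We begin with the lower bound.

\begin{lemma}\label{lem:lower}
If $p$ is concise, then $\R(p)\ge\bb+m(p)$.
\end{lemma}

\begin{proof}
Let $p=\sum_{i=1}^r a_i\ot x_i\ot y_i$ with all $a_i\ne0$. Fix $\lambda$ and
choose $s,t$ so that $p_\lambda=M$. After reordering the terms,
\[
  M=\sum_{i\le k}\alpha_i\,x_i\ot y_i,\qquad
  N=\sum_{i\le r}\beta_i\,x_i\ot y_i,
\]
with $\alpha_i\ne0$ for $i\le k$ and $\beta_i\ne0$ for $i>k$. Put
$U=\langle x_1,\dots,x_k\rangle^\perp$ and
$U'=\langle y_1,\dots,y_k\rangle^\perp$. Both lie in $\ker M$, as $M$ is
symmetric. By \eqref{eq:sylvester},
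\[
  \rank M\ \ge\ (\bb-\dim U)+(\bb-\dim U')-k .
\]
Since $p$ is concise, $x_1,\dots,x_r$ span $B$, so the restrictions of
$x_{k+1},\dots,x_r$ to $U$ span $U^*$. The same holds for the $y_i$ and $U'$.
On $U\times U'$ the first $k$ terms of $N$ vanish, so \eqref{eq:sylvester} gives
\[
  \rank\bigl(N|_{\ker M\times\ker M}\bigr)\ \ge\
  \rank\bigl(N|_{U\times U'}\bigr)\ \ge\ \dim U+\dim U'-(r-k).
\]
Adding the two inequalities and using \eqref{eq:dimZ}, we get
$\bb-\dim Z_\lambda(p)\ge2\bb-r$.
\end{proof}

The next lemma will let us lower $m(p)$ by subtracting one square.

\begin{lemma}\label{lem:square}
Suppose $M(w,w)=0$ for all $w\in\ker N$, and let $u\in B$. Then there is
$c\ne0$ such that the pencil $p'=s(M-c^{-1}u^2)+tN$ satisfies
\[
  Z_\lambda(p')\subset\ker p_\lambda\cap\ker u
  \qquad\text{for all }\lambda\in\PP^1 .
\]
\end{lemma}

\begin{proof}
Consider the polynomial
\[
  \Phi(\tau,w)=2u(w)-(M+\tau N)(w,w)
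\]
on $\CC\times V$. Its critical points are the solutions of $(M+\tau N)w=u$ and
$N(w,w)=0$. A complex polynomial is constant on each irreducible component of
its critical locus, so it has finitely many critical values. Choose $c\ne0$
that is not a critical value of $\Phi$.

Let $w\in Z_\lambda(p')$, and suppose $u(w)\ne0$. Rescale $w$ so that $u(w)=c$.
Both forms of $p'$ vanish at $(w,w)$, so $M(w,w)=c$ and $N(w,w)=0$. By
hypothesis $w\notin\ker N$, so $\lambda=[1:\tau]$ for some $\tau\in\CC$. The
equation $p'_\lambda w=0$ now reads $(M+\tau N)w=u$. Thus $(\tau,w)$ is a
critical point with $\Phi(\tau,w)=2c-c=c$, a contradiction. Hence $u(w)=0$, and
then $p_\lambda w=p'_\lambda w=0$.
\end{proof}

In one case we shall not be able to choose a suitable $u$, and we decompose the
pencil directly.

\begin{lemma}\label{lem:corankone}
If $\dim\ker p_\lambda=1$ for all $\lambda\in\PP^1$, then $\Rps(p)\le\bb+1$.
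\end{lemma}

\begin{proof}
Choose distinct $\tau_0,\dots,\tau_e\in\CC$ and nonzero
$v_i\in\ker(M+\tau_iN)$ so that the vectors $f_i=Nv_i$ are linearly dependent,
with $e\ge0$ as small as possible. After rescaling the $v_i$,
\begin{equation}\label{eq:relation}
  f_0+\dots+f_e=0,
\end{equation}
and any $e$ of the $f_i$ are independent. With $\ell_i=t-\tau_is$ we have
\begin{equation}\label{eq:eigen}
  (sM+tN)v_i=\ell_if_i .
\end{equation}
Put $K=\langle v_0,\dots,v_e\rangle$ and $F=\langle f_0,\dots,f_e\rangle$, so
that $\dim F=e$. Applying $M+\tau_0N$ to a relation $\sum c_iv_i=0$ gives
$\sum_{i\ge1}c_i(\tau_0-\tau_i)f_i=0$. So $c_i=0$ for $i\ge1$, and then $c_0=0$.
Thus $\dim K=e+1$.

We claim that $K=F^\perp$. We have $f_i(v_j)=0$ for $i\ne j$ by \eqref{eq:orth},
and then for $i=j$ by \eqref{eq:relation}. Hence $K\subset F^\perp$. By
\eqref{eq:eigen} each $p_\lambda$ maps $K$ into $F$. Its kernel is a line, so
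$\dim p_\lambda^{-1}(F)\le e+1$, and therefore $p_\lambda^{-1}(F)=K$. It follows
that the restriction of the form $p_\lambda$ to $F^\perp$ has radical exactly
$K$. So $p$ induces a pencil on $F^\perp/K$ whose determinant has no zero on
$\PP^1$. This forces $F^\perp/K=0$, as claimed. In particular $\bb=2e+1$.

Now choose $u_i\in B$ with $u_i(v_j)=\delta_{ij}$, and put
$q=p-\sum_i\ell_i\,(f_i\cdot u_i)$. By \eqref{eq:eigen} every member of $q$ kills
every $v_j$, so $q\in\CC^2\ot S^2(K^\perp)=\CC^2\ot S^2F$. By
\eqref{eq:relation}, the products $f_i\cdot f_j$ with $i\ne j$ span $S^2F$. For
$i\ne j$ the vectors $\ell_i,\ell_j$ span $\CC^2$. Hence $q$ is a linear
combination of the tensors $\ell_i\,(f_i\cdot f_j)$, and
\[
  p=\sum_{i=0}^e\ell_i\,(f_i\cdot g_i)\qquad\text{for some }g_i\in B .
\]
By \eqref{eq:twosquares}, $\Rps(p)\le2(e+1)=\bb+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
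We show by induction on $\bb+m(p)$ that every pencil, concise or not, satisfies
\begin{equation}\label{eq:upper}
  \Rps(p)\le\bb+m(p).
\end{equation}
This is trivial for $\bb=0$, so let $\bb\ge1$.

Suppose first that $Z_\lambda(p)\ne\ker p_\lambda$ for some $\lambda$. Choose
$s,t$ so that $p_\lambda=M$. Then there is $v\in\ker M$ with $N(v,v)=1$. Put
$x=Nv$. The splitting $V=\CC v\oplus\ker x$ is orthogonal for both $M$ and $N$,
so $p$ is the direct sum of $tx^2$ and a pencil $p'$ in $\bb-1$ variables. The
spaces $Z_\mu$ respect direct sums and vanish for a nonzero pencil in one
variable. Thus $m(p')=m(p)$, and induction gives
$\Rps(p)\le1+(\bb-1)+m(p)$.

Now suppose that $Z_\lambda(p)=\ker p_\lambda$ for all $\lambda$. In particular
the hypothesis of Lemma~\ref{lem:square} holds. The number $m=m(p)$ is the
largest corank of a member, and $m\ge1$ because $\det p_\lambda$ has a zero. The
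set
\[
  \Sigma=\{\lambda\in\PP^1\mid\dim\ker p_\lambda=m\}
\]
is Zariski closed, so it is finite or equal to $\PP^1$. If $m=1$ and
$\Sigma=\PP^1$, then \eqref{eq:upper} is Lemma~\ref{lem:corankone}. In all other
cases
\[
  \dim\bigcup_{\lambda\in\Sigma}p_\lambda(V)\ \le\ \bb-m+\dim\Sigma\ <\ \bb ,
\]
and we choose $u\in B$ outside this union. As
$p_\lambda(V)=(\ker p_\lambda)^\perp$, the linear form $u$ is nonzero on each
kernel of dimension $m$. So $\dim(\ker p_\lambda\cap\ker u)\le m-1$ for all
$\lambda\in\PP^1$. Lemma~\ref{lem:square} yields $p'=p-c^{-1}su^2$ with
$m(p')\le m-1$, and induction gives $\Rps(p)\le1+\bb+(m-1)$. This proves
\eqref{eq:upper}.

For concise $p$, Lemma~\ref{lem:lower} and \eqref{eq:upper} give
\[
  \bb+m(p)\le\R(p)\le\Rps(p)\le\bb+m(p).
\]
By Proposition~\ref{prop:standard}, $\Rps(p)=\R(p)$ and
$\uRps(p)=\uR(p)\le\bb$ for all $p$.

It remains to find the largest values. To bound the rank we may assume $p$ is
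concise, by Proposition~\ref{prop:standard}\ref{it:concise}. If $p_\lambda=M$,
then $N$ maps $Z_\lambda(p)$ injectively into $Z_\lambda(p)^\perp$. Hence
$m(p)\le n:=\lfloor\bb/2\rfloor$ and $\Rps(p)\le\lfloor3\bb/2\rfloor$. For
sharpness, take a basis $x_1,\dots,x_n,y_1,\dots,y_n$ of $B$, with one more
vector $z$ if $\bb$ is odd, and put $z=0$ if $\bb$ is even. Let
\[
  M=\sum_{i=1}^n x_i^2,\qquad N=\sum_{i=1}^n x_i\cdot y_i+z^2 .
\]
This pencil is concise because $N$ is invertible, and the dual basis vectors of
$y_1,\dots,y_n$ lie in $Z_{[1:0]}(p)$. So it has rank
$\bb+n=\lfloor3\bb/2\rfloor$ and border rank $\bb$.
\end{proof}

\section{The upper bound for $X$-rank}\label{sec:Xrank}

Let $A,W$ be complex vector spaces, let $Y\subset\PP W$ be a projective variety,
and let $X=Seg(\PP A\times Y)$. The \emph{$X$-rank} $\R_X(p)$ of $p\in A\ot W$ is
the least number of tensors $a\ot y$ with $[y]\in Y$ whose sum is $p$.

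\begin{proposition}[{\cite[Prop.~3.3]{BL}}]\label{prop:Xrank}
If $Y$ is irreducible and spans $\PP W$, then every $p\in A\ot W$ satisfies
$\R_X(p)\le\dim W-\dim Y+\dim A-1$.
\end{proposition}

The first paragraph of the proof follows \cite[\S8]{BL}, and the use of a
general linear section comes from \cite[Prop.~5.1]{LT}. The last paragraph
replaces the sheaf cohomology, the irreducibility of hyperplane sections and the
induction of \cite[Lemmas~8.1 and 8.2]{BL} with one projection. We need
Bertini's theorem only in the following form, see \cite[Thm.~I.6.3]{Jou}: on a
complex variety of dimension $n$, the intersection of $n$ general members of a
base point free linear system is finite, lies in the smooth locus, and is
transverse.

\begin{proof}
It suffices to place $E=p(A^*)\subset W$ in the span of the stated number of
points of $Y$. Let $E'$ be the span of $Y\cap\PP E$. If $E'=E$, then $\dim A$
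points are enough, and we are done since $\dim Y<\dim W$. Otherwise write
$E=E'\oplus E''$. Then $E'$ is spanned by at most $\dim A-1$ points of $Y$, and
$\PP E''$ is nonempty and disjoint from $Y$. Put $n=\dim Y$. We have $n\ge1$, as
$n=0$ would force $Y=\PP W$.

The linear forms vanishing on $E''$ have no common zero on $Y$. Take $n$ general
ones $x_1,\dots,x_n$, and let $\Lambda\supset E''$ be their common kernel. Then
$\Gamma=Y\cap\PP\Lambda$ is nonempty for dimension reasons. By Bertini's theorem
it consists of finitely many smooth points of $Y$, at each of which the $x_i$
give local coordinates. In particular $\dim\Lambda=\dim W-n$, and it remains to
show that $\Gamma$ spans $\Lambda$.

Let $x_0$ be a linear form vanishing on $\Gamma$. Since $x_1,\dots,x_n$ generate
the ideal sheaf of $\Gamma$ in $Y$, the map $[x_0:\dots:x_n]$ extends to a
morphism from the blow-up of $Y$ at $\Gamma$ to $\PP^n$, and this morphism
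misses $[1:0:\dots:0]$. On an exceptional divisor it is given by
$[dx_0:\dots:dx_n]$, so its image contains a hyperplane. The image is closed,
irreducible and not all of $\PP^n$, so it equals this hyperplane. Thus some
$x_0-\sum_{i\ge1}c_ix_i$ vanishes on $Y$, and hence on $W$. Therefore $x_0$
vanishes on $\Lambda$.
\end{proof}

\begin{remark}
For $Y=Seg(\PP^{k-1}\times\PP^{k-1})$ and $A=\CC^k$,
Proposition~\ref{prop:Xrank} bounds the rank in $\CC^k\ot\CC^k\ot\CC^k$ by
$k^2-k+1$. The arXiv version of \cite{BL} states this consequence as $k^2-k-1$,
which does not follow from the proposition and fails for $k=2$.
\end{remark}

\end{document}
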